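\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\widehat{\mathcal{D}}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\om}{\omega}
\newcommand{\z}{\zeta}
\newcommand{\vp}{\varphi}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Trace class criteria for all radial weights]{Trace class criteria for Toeplitz operators on Bergman spaces induced by arbitrary radial weights}
\author{Claude}
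\date{Autonomous unpublished manuscript}


\begin{abstract}
For every radial weight $\om$ and every $0<p<\infty$, we determine the positive measures whose Toeplitz operator belongs to the Schatten class $\SSS_p(A^2_\om)$. No doubling, smoothness or decay of $\om$ is assumed, and the constants do not depend on $\om$. In the same generality we estimate the individual eigenvalues, and show that boundedness and compactness can be tested on reproducing kernels. The results apply to composition operators and extend to all radial Fock spaces. The Schatten class criterion fails for general non-radial weights.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $dA=dx\,dy/\pi$, and let $\om$ be a radial weight on the unit disc $\D$, that is, a nonnegative integrable function of $|z|$. The Bergman space $A^2_\om$ is formed by the analytic functions in $L^2(\om\,dA)$. To exclude degenerate cases we always suppose that $\widehat\om(r)=\int_r^1\om(s)\,ds>0$ for $r<1$. Then $A^2_\om$ is a Hilbert space, with orthonormal basis and reproducing kernels
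\begin{equation}\label{basis}
e_n(z)=\frac{z^n}{\sqrt{\om_n}},\qquad B^\om_z=\sum_{n=0}^\infty\overline{e_n(z)}\,e_n,
\end{equation}
where $\om_n=\int_\D|z|^{2n}\om\,dA$.

The only property of the moments that we will use is their log-convexity, $\om_n^2\le\om_{n-1}\om_{n+1}$. We therefore allow $\om=\{\om_n\}_{n\ge0}$ to be any positive log-convex sequence. Then \eqref{basis} defines a Hilbert space $A^2_\om$ of analytic functions on
$$
\Omega=\{z:|z|<\rho\},\qquad \rho=\lim_{n\to\infty}(\om_{n+1}/\om_n)^{1/2}\in(0,\infty].
$$
For a radial weight $\Omega=\D$. The Hardy space $H^2$ is included, and so is the Fock space induced by any radial weight on $\C$ with finite moments and unbounded support.

Let $\mu$ be a positive Borel measure on $\Omega$, always assumed finite on compact sets. We study the Toeplitz operator
$$
\TT_\mu(f)(z)=\int_\Omega f(\z)\overline{B^\om_z(\z)}\,d\mu(\z).
$$
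It is understood through its quadratic form, so that $\TT_\mu=J^\star J$, where $J$ is the embedding of $A^2_\om$ into $L^2(\mu)$.

Luecking~\cite{Lu} described the measures for which $\TT_\mu$ is in the Schatten class $\SSS_p$ of the Hardy space or of a standard Bergman space. Pel\'aez and R\"atty\"a~\cite[Theorem~1]{PR} extended his theorem to the class $\DD$ of radial weights with $\widehat\om(r)\le C\widehat\om(\frac{1+r}2)$. Their condition is the $p$-summability of $\mu(R_j)/\om^\star(z_j)$, where $R_j$ are the dyadic polar rectangles, $z_j$ are their base points, and $\om^\star(z)=\int_{|z|}^1\om(s)\log\frac{s}{|z|}\,s\,ds$. For the corresponding Carleson measures and for the Berezin transform, see \cite{PRann,PRS}.

A second line of research concerns smooth, rapidly decreasing weights \cite{APP,LR,SY}. El-Fallah and El Ibbaoui~\cite{EE} obtained eigenvalue estimates for a class of locally regular weights, not necessarily radial, and Chen, Ouyang and Tang~\cite{COT} have recently done so for domains of bounded intrinsic geometry.

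Neither approach reaches a general radial weight. The usual kernel estimates characterize $\DD$, by a result of Pennanen, R\"atty\"a, Wang and Wu~\cite{PRWW}. In the second line of research, the boundedness of $\TT_\mu$ is a local condition on $\mu$, and this is false for spaces close to $H^2$. A radial weight may pass from one type of behavior to the other infinitely often, and may vanish on many annuli. In this paper we remove all hypotheses on the radial weight.

Our conditions are stated in terms of the Bergman metric. Write
$$
K(z)=B^\om_z(z),\qquad k_z=\frac{B^\om_z}{\sqrt{K(z)}},\qquad \sigma(z)=|z|\left(\partial\overline\partial\log K(z)\right)^{1/2}.
$$
Let $\beta_\om$ be the distance with length element $\sigma(z)|dz|/|z|$, let $\Delta_\om(z,r)$ be its open balls, and let $dV_\om=\partial\overline\partial\log K\,dA$. For $j\ge0$, let $N_j$ be the value of $\lceil\sigma\rceil$ on the outer boundary of
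$$
\A_j=\{z\in\Omega:j\le\beta_\om(0,z)<j+1\},
$$
and cut $\A_j$ along rays into $N_j$ equal polar rectangles, assigning the origin to one of them if $j=0$. We call these rectangles cells, and denote the resulting partition of $\Omega$ by $\Upsilon_\om$. Throughout the paper,
$$
d\nu=K\,d\mu,\qquad \widehat\mu_r(z)=\nu(\Delta_\om(z,r)),\qquad \widetilde\mu(z)=\int_\Omega|k_z|^2\,d\mu .
$$

\begin{theorem}\label{main}
Let $0<p<\infty$, let $\om$ be a radial weight or, more generally, a positive log-convex sequence, and let $\mu$ be a positive Borel measure on $\Omega$. The following conditions are equivalent:
\begin{enumerate}
\item[\rm(a)] $\TT_\mu\in\SSS_p(A^2_\om)$;
\item[\rm(b)] $\sum_{R\in\Upsilon_\om}\left(\int_RK\,d\mu\right)^p<\infty$;
\item[\rm(c)] $\widehat\mu_r\in L^p(V_\om)$ for some, or equivalently for all, $r>0$.
\end{enumerate}
If $p>1$, they are also equivalent to
\begin{enumerate}
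\item[\rm(d)] $\widetilde\mu\in L^p(V_\om)$.
\end{enumerate}
The corresponding quasi-norms are comparable, with constants depending only on $p$ and~$r$.
\end{theorem}

For $\om\in\DD$ the distance $\beta_\om$ is comparable to the hyperbolic one, and $K\asymp1/\om^\star$ near the boundary; see the end of Section~\ref{s:metric}. Thus Theorem~\ref{main} contains \cite[Theorem~1]{PR}.

The same method applies to individual eigenvalues. Let $\lambda_1\ge\lambda_2\ge\cdots$ denote the eigenvalues of a positive compact operator, and let $a_1\ge a_2\ge\cdots$ be the nonincreasing rearrangement of $\{\nu(R)\}_{R\in\Upsilon_\om}$.

\begin{theorem}\label{eigen}
There are absolute constants $c>0$ and $C\in\N$ such that the following holds for all $\om$ and $\mu$ as in Theorem~\ref{main} and all $n\in\N$.
\begin{enumerate}
\item[\rm(i)] If $\TT_\mu$ is compact, then $\lambda_{\lceil cn\rceil}(\TT_\mu)\ge c\,a_n$.
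\item[\rm(ii)] If $\sum_ka_k/k<\infty$, then $\TT_\mu$ is compact and
$$
\lambda_{Cn}(\TT_\mu)\le C\left(\max_{1\le k\le n}e^{-n/k}(a_1\cdots a_k)^{1/k}+\sum_{k>n}\frac{a_k}{k}\right).
$$
\end{enumerate}
\end{theorem}

In particular, for each $\gamma>0$ we have $\lambda_n(\TT_\mu)=O(n^{-\gamma})$ if and only if $a_n=O(n^{-\gamma})$. For the locally regular weights of \cite{EE}, such an equivalence holds for slower rates of decay as well. In our generality the last sum in (ii) cannot be omitted.

The endpoint $p=\infty$ requires a different geometric condition. Let $\M(z)=\max_n|e_n(z)|^2$. An \emph{$\om$-square}, with center $z_Q=\sqrt{r_1r_2}\,e^{i\theta_0}$, is a set
$$
Q=\left\{re^{i\theta}:r_1\le r\le r_2,\ |\theta-\theta_0|\le\tfrac12\log\tfrac{r_2}{r_1}\right\},\quad 0<r_1<r_2<\rho,
$$
such that $\M(r_1)\M(r_2)\le e^2\M(\sqrt{r_1r_2})^2$. Set
$$
[\mu]_\om=\nu(\{0\})+\sup_Q\frac{K(z_Q)}{\M(z_Q)}\int_Q\M\,d\mu .
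$$
The next result describes the Carleson measures for $A^2_\om$, and proves the reproducing kernel thesis for these embeddings.

\begin{theorem}\label{bounded}
For all $\om$ and $\mu$ as in Theorem~\ref{main},
$$
\|\TT_\mu\|\asymp\sup_{z\in\Omega}\widetilde\mu(z)\asymp[\mu]_\om
$$
with absolute constants. Moreover, $\TT_\mu$ is compact if and only if $\widetilde\mu$ is bounded and $\widetilde\mu(z)\to0$ as $|z|\to\rho$.
\end{theorem}

These theorems apply to the operators $C_\vp(f)=f\circ\vp$ and $T_g(f)(z)=\int_0^zfg'$.

\begin{corollary}\label{comp}
Let $0<p<\infty$, let $\om$ be a radial weight, and let $\vp:\D\to\D$ and $g:\D\to\C$ be analytic. Then
\begin{align*}
C_\vp\in\SSS_p(A^2_\om)&\iff\sum_{R\in\Upsilon_\om}\left(\int_{\vp^{-1}(R)}(K\circ\vp)\,\om\,dA\right)^{p/2}<\infty,\\
T_g\in\SSS_p(A^2_\om)&\iff\sum_{R\in\Upsilon_\om}\left(\int_R|g'|^2K\om^\star\,dA\right)^{p/2}<\infty.
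\end{align*}
If $T$ is either operator, then $\|T\|\asymp\sup_z\|T(k_z)\|_{A^2_\om}$.
\end{corollary}

In Section~\ref{s:sharp} we show that (d) does not extend to $p\le1$, and that Theorem~\ref{main} is false for general non-radial weights.

The proofs start from the observation that $n\mapsto|e_n(z)|^2/K(z)$ is a log-concave probability distribution with standard deviation $\sigma(z)$. Attaching such a distribution to a power series is classical in Wiman--Valiron theory~\cite{Ro}. Log-concavity gives the local regularity of $\beta_\om$; our Lemma~\ref{logconcave}(iii) is a discrete relative of the self-concordance theorem of Bubeck and Eldan~\cite{BE}. A Chernoff bound then shows that different annuli $\A_j$ are almost orthogonal, and this replaces off-diagonal kernel estimates. The use of exponential eigenvalue decay on a single cell comes from \cite{LR,EE}. The necessity of (b), which is the hardest step in \cite{PR} when $p<1$, will follow from its sufficiency by an argument of Paley--Zygmund type. For Theorem~\ref{bounded} we split $\Omega$ into annuli on which one monomial dominates, a device familiar from \cite{AD,EK,Lusky}.

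Unless stated otherwise, $c$, $C$ and the constants implicit in $\lesssim$ and $\asymp$ are positive and absolute. The quasi-norm of $\SSS_p$ is denoted by $|\cdot|_p$.

\section{The Bergman metric induced by a radial weight}\label{s:metric}

We write $z=e^{u+i\theta}$, and regard radial functions as functions of $u<\log\rho$. Let $n(u)$ be an index at which the maximum $\M(u)$ is attained, and put
$$
L(u)=\frac{K(u)}{\M(u)}\ge1,\qquad D_u(n)=\log\frac{\M(u)}{|e_n(e^u)|^2}\ge0,\qquad P_u(n)=\frac{e^{-D_u(n)}}{L(u)}.
$$
The sequence $n\mapsto D_u(n)$ is convex. Let $X$ be a random variable with distribution $P_u$, and let $m(u)$ be its mean. Differentiation of $\Phi(u)=\log K(u)$ gives
$$
\Phi'=2m,\qquad\Phi''=4\sigma^2=4\,\E(X-m)^2,\qquad\sigma\sigma'=\E(X-m)^3.
$$
Finally, set $\ell=1+\sigma$ and $s(u)=\int_{-\infty}^u\sigma(t)\,dt=\beta_\om(0,e^u)$. In the coordinates $(s,\theta)$ the Bergman metric is $ds^2+\sigma^2d\theta^2$, and $dV_\om=\sigma\,ds\,d\theta/\pi$.

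\begin{lemma}\label{logconcave}
Every positive log-convex sequence $\om$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $D_u(n)\ge|n-n(u)|/L(u)-1$.
\item[\rm(ii)] $L\asymp\ell$ and $|m(u)-n(u)|\lesssim\ell(u)$.
\item[\rm(iii)] $|\sigma'|\lesssim\sigma\ell$. Hence $\left|\frac{d}{ds}\log\ell\right|\lesssim1$ and $\left|\frac{d}{du}\frac1\ell\right|\lesssim1$.
\item[\rm(iv)] Each $s$-interval of length $r\le1$ has a subinterval of length $cr$ on which $\sigma\ge cr\ell$.
\item[\rm(v)] $|\langle k_z,k_w\rangle|\ge1-\beta_\om(z,w)^2/2$. As $|z|\to\rho$, we have $k_z\to0$ weakly and $\beta_\om(0,z)\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $d=|n-n(u)|\ge1$ and $h=D_u(n)$. By convexity,
$$
L(u)=\sum_ke^{-D_u(k)}\ge\sum_{k=0}^{d-1}e^{-hk/d}\ge d\int_0^1e^{-hx}\,dx\ge\frac d{1+h}.
$$

(ii) By (i), $\E|X-n(u)|^3\lesssim L^3$, and so $|m-n(u)|+\sigma\lesssim L$. Chebyshev's inequality gives $\frac34\le P_u(|X-m|\le2\sigma)\le(4\sigma+1)/L$.

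(iii) If $\sigma\ge\frac18$, then $\E|X-m|^3\lesssim\ell^3\lesssim\sigma^2\ell$. Suppose that $\sigma\le\frac18$, so that $L\le2$. Put $q_\pm=P_u(n(u)\pm1)/P_u(n(u))$, where $P_u(-1)=0$. The identity $\sigma^2=\sum_{i<k}(k-i)^2P_u(i)P_u(k)$ gives $q_++q_-\le4\sigma^2\le\frac1{16}$. Since $P_u(n(u)\pm k)\le q_\pm^k$ for $k\ge1$ by log-concavity,
\begin{equation}\label{small}
\sigma^2\le\E|X-n(u)|^3\lesssim q_++q_-\le4\sigma^2 .
\end{equation}
Thus $\E|X-m|^3\le8\,\E|X-n(u)|^3\lesssim\sigma^2$.

(iv) Suppose that $\sigma\le\delta\le\frac18$ on a $u$-interval $I$. Then $q_\pm<1$ there, so $n(u)$ is unique and locally constant, hence constant on $I$. Therefore $q_\pm$ is a constant multiple of $e^{\pm2u}$ on $I$, and \eqref{small} yields
$$
\int_I\sigma\,du\lesssim\int_I(\sqrt{q_+}+\sqrt{q_-})\,du\le\sup_I\sqrt{q_+}+\sup_I\sqrt{q_-}\le4\delta .
$$
So each $s$-interval of length $r\le1$ contains a point where $\sigma/\ell\gtrsim r$. By (iii), $\sigma/\ell=1-1/\ell$ is a Lipschitz function of $s$ with an absolute constant, and (iv) follows.

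(v) We have $k_z=\sum_n\sqrt{P_u(n)}e^{-in\theta}e_n$. Along a curve in $\Omega\setminus\{0\}$, multiply $k_z$ by $\exp(i\int m\,d\theta)$. The $n$-th coefficient of the product has logarithmic differential $(n-m)(du-i\,d\theta)$. Hence the product traces a curve on the unit sphere of $A^2_\om$ whose length is the Bergman length of the original curve. This gives $2-2|\langle k_z,k_w\rangle|\le\beta_\om(z,w)^2$.

If $\rho<\infty$, then $\om_n\le\om_0\rho^{2n}$, and so $K(z)\to\infty$ as $|z|\to\rho$. If $\rho=\infty$, then $P_u(n)\le P_u(n)/P_u(n+1)\to0$. In both cases $P_u(n)\to0$ for each $n$, so $k_z\to0$ weakly. The curve $u\mapsto k_{e^u}$ therefore has no limit in norm as $u\to\log\rho$, and its length is infinite.
\end{proof}

\begin{lemma}\label{geometry}
Let $r>0$. With constants depending only on $r$, the following statements hold.
\begin{enumerate}
\item[\rm(i)] Each cell has $\beta_\om$-diameter and $V_\om$-measure $\lesssim1$, and is the union of $\lesssim1$ rectangles of diameter less than $r$.
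\item[\rm(ii)] Each ball $\Delta_\om(z,r)$ meets $\lesssim1$ cells, and $V_\om(\Delta_\om(z,r))\asymp1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{logconcave}(iii), $\ell\asymp N_j$ wherever $|s-j|\le r+1$. In the coordinates $(s,\theta)$ a cell in $\A_j$ has sides $1$ and $2\pi/N_j$, and (i) follows.

The ball lies in the ring $|s-s(z)|<r$, which meets $\lesssim1$ annuli $\A_j$, all with $N_j\asymp\ell(z)$. If $\sigma<1$ somewhere in the ring, these annuli contain $\lesssim1$ cells in total. Otherwise $\sigma\asymp\ell(z)$ in the ring, so the argument varies by $\lesssim1/\ell(z)$ in the ball. In either case the ball meets $\lesssim1$ cells, and so has measure $\lesssim1$.

For the lower bound we may assume $r\le1$. The ball contains the set where $s(z)<s<s(z)+r/2$ and $|\theta-\arg z|<r/(2\ell(z))$. This set has measure $\gtrsim r^3$ by Lemma~\ref{logconcave}(iv).
\end{proof}

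The next lemma says that kernels at distant radii are concentrated on different frequencies.

\begin{lemma}\label{chernoff}
The quantity $Ce^{-c|s(u)-s(v)|}$ bounds $P_u(X>m(v))$ if $u\le v$, and it bounds $P_u(X\le m(v))$ if $u\ge v$.
\end{lemma}

\begin{proof}
Let $I$ be the interval with endpoints $u$ and $v$. In both cases the probability is at most
$$
\sum_nP_u(n)e^{2(v-u)(n-m(v))}=e^{\Phi(v)-\Phi(u)-(v-u)\Phi'(v)}=\exp\left(-4\int_I|t-u|\sigma(t)^2\,dt\right).
$$
If $|s(t)-s(u)|\ge1$, then $|t-u|\gtrsim1/\ell(t)$, because $\sigma\lesssim\ell(t)$ where $|s-s(t)|\le1$. Hence, if $|s(u)-s(v)|\ge2$, the last integral is $\gtrsim\int(\sigma/\ell)\,ds$, taken over an $s$-interval of length $|s(u)-s(v)|-1$. By Lemma~\ref{logconcave}(iv), this is $\gtrsim|s(u)-s(v)|-2$.
\end{proof}

We now compare with \cite{PR}, allowing constants to depend on $\om$ in this paragraph. If $\om\in\DD$, then $K(z)^{-1}\asymp\widehat\om(|z|)(1-|z|)\asymp\om^\star(z)$ near the boundary \cite[Sections 2 and 4]{PR}. Therefore $\E e^{|u|X}=e^{\Phi(u/2)-\Phi(u)}\lesssim1$, which gives $\sigma\lesssim1/|u|$. Since the moments decrease, also $L\ge(1-e^{2u})^{-1}$. Hence $\sigma(z)\asymp(1-|z|)^{-1}$ near the boundary, and $\beta_\om$ is comparable to the hyperbolic distance. Conditions (b) and (c) thus reduce to those of \cite[Theorem~1]{PR}.

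\section{Schatten class Toeplitz operators}

Since $\TT_\mu=\int\langle\cdot,k_z\rangle k_z\,d\nu(z)$, every orthogonal projection $\Pi$ satisfies
\begin{equation}\label{trace}
\tr(\Pi\TT_\mu\Pi)=\int_\Omega\|\Pi k_z\|^2\,d\nu(z).
\end{equation}
Theorems~\ref{main} and~\ref{eigen} rest on the following upper bounds.

\begin{proposition}\label{upper}
For all $\om$ and $\mu$ as in Theorem~\ref{main},
$$
|\TT_\mu|_p^p\le\frac Cp\sum_{R\in\Upsilon_\om}\nu(R)^p\quad(0<p\le1),\qquad
|\TT_\mu|_p\le Cp\Big(\sum_{R\in\Upsilon_\om}\nu(R)^p\Big)^{1/p}\quad(1\le p<\infty).
$$
\end{proposition}

The proof needs two local lemmas. Fix $v<\log\rho$, and write $L=L(v)$ and $n_0=n(v)$. If $|\operatorname{Re}\z|\le1/(4L)$, then Lemma~\ref{logconcave}(i) gives
\begin{equation}\label{tilt}
P_v(n)\left|e^{(n-n_0)\z}\right|^2\le\frac{\sqrt e}{L}\,e^{-D_v(n)/2}\le\frac eL\,e^{-|n-n_0|/(2L)}.
\end{equation}
Hence the $A^2_\om$-valued function
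$$
F(\z)=\sum_n\sqrt{P_v(n)}\,e^{(n-n_0)\z}e_n
$$
is analytic in this strip, and $\|F\|\lesssim1$ there. In particular, the series defining $K$ converges at $e^{v+\z}$, so this point is in $\Omega$. The Cauchy--Schwarz inequality gives $\|F(\z)\|\|F(-\z)\|\ge1$, and thus $\|F\|\asymp1$. Since $F(\overline\z)$ is a multiple of the kernel at $e^{v+\z}$,
\begin{equation}\label{F}
k_{e^{v+\z}}=\gamma(\z)F(\overline\z),\qquad|\gamma(\z)|\asymp1,\qquad|\operatorname{Re}\z|\le\frac1{4L}.
\end{equation}

Define the band $\B_v=\{e^{u+i\theta}:|u-v|\le1/(8L)\}$. Its subsets of the form $|\theta-\theta_0|\le1/(8L)$ will be called boxes. By \eqref{tilt} and \eqref{F}, $P_u(n)\lesssim L^{-1}e^{-|n-n_0|/(2L)}$ on the band, and hence
\begin{equation}\label{bandL}
\ell(u)\asymp L(u)\lesssim L(v)\quad\text{on }\B_v.
\end{equation}
So each box has $\beta_\om$-diameter $\lesssim1$, and meets $\lesssim1$ cells.

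\begin{lemma}\label{band}
If $\nu(Q)\le\alpha$ for every box $Q$ of $\B_v$, then
$$
\int_{\B_v}|f|^2\,d\mu\lesssim\alpha\sum_n|f_n|^2e^{-D_v(n)/2},\qquad f=\sum_nf_ne_n\in A^2_\om .
$$
\end{lemma}

\begin{proof}
The function $G(\z)=\langle f,F(\overline\z)\rangle=\sum_nf_n\sqrt{P_v(n)}e^{(n-n_0)\z}$ is analytic and $2\pi i$-periodic. By \eqref{F}, $|G(\z)|^2\asymp|f(z)|^2/K(z)$ for $z=e^{v+\z}$. Cover $\B_v$ by $\lceil8\pi L\rceil$ equally spaced boxes. The submean value inequality on discs of radius $1/(8L)$ yields
$$
\int_{\B_v}|f|^2\,d\mu\lesssim\alpha L^2\int_{-1/(4L)}^{1/(4L)}\int_0^{2\pi}|G(x+i\theta)|^2\,d\theta\,dx .
$$
Now apply Parseval's identity and the first inequality in \eqref{tilt}.
\end{proof}

\begin{lemma}\label{local}
\begin{enumerate}
\item[\rm(i)] If $\mu$ is carried by $\A_j$, then $\|\TT_\mu\|\lesssim\max_R\nu(R)$.
\item[\rm(ii)] If $\mu$ is carried by a cell $R\subset\A_j$, then $\sum_{k>n}\lambda_k(\TT_\mu)\lesssim e^{-cn}\nu(R)$ for all $n\ge0$.
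\end{enumerate}
\end{lemma}

\begin{proof}
The sum of the $d$ largest eigenvalues is at least the trace of any compression to a subspace of dimension $d$. By \eqref{trace}, part (ii) therefore follows if for each $n\in\N$ there is a subspace $E$ such that $\dim E\lesssim n$ and $\dist(k_z,E)\lesssim e^{-cn}$ on $R$.

Suppose first that $\sigma<1$ somewhere on $\A_j$. Then $\ell\asymp N_j\asymp1$ on $\A_j$, and (i) follows from $\|\TT_\mu\|\le\tr\TT_\mu=\nu(\A_j)$. Since $dm/ds=2\sigma\lesssim1$, the mean stays within a bounded distance of some number $m_j$ on $\A_j$. Lemma~\ref{logconcave}(i) and (ii) give $P_u(k)\lesssim e^{-c|k-m_j|}$ there, and we may take $E=\operatorname{span}\{e_k:|k-m_j|\le n\}$.

Suppose next that $\sigma\ge1$ on $\A_j$. Then $\sigma\asymp L\asymp N_j$ on $\A_j$, and the width of $\A_j$ in the variable $u$ is $\asymp1/N_j$. Thus $\A_j$ is covered by $\lesssim1$ bands, and Lemma~\ref{band} gives (i). Likewise, $R$ is covered by $\lesssim1$ boxes. On a box we have $|\overline\z+i\theta_0|\le2^{-1/2}/(4L)$. By Cauchy's estimates, $F(\overline\z)$ lies within $C2^{-n/2}$ of the span of the first $n$ Taylor coefficients of $F$ at $-i\theta_0$. In view of \eqref{F}, we may take for $E$ the sum of these spans over the boxes.
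\end{proof}

\medskip
\noindent\emph{Proof of }Proposition~\ref{upper}.
It is enough to treat compactly supported $\mu$. Indeed, if the right-hand side is finite, the restrictions of $\mu$ to $\A_0\cup\dots\cup\A_j$ then give a Cauchy sequence in $\SSS_p$, whose limit is $\TT_\mu$ by monotone convergence.

If $p\le1$, then Lemma~\ref{local}(ii) gives $|\TT_{\mu|_R}|_p^p\lesssim\nu(R)^p/p$. We sum over $R$ by means of the inequality $|S+T|_p^p\le|S|_p^p+|T|_p^p$ of \cite{Mc}.

Let $p\ge1$. Denote by $J_j$ the embedding of $A^2_\om$ into $L^2(\mu|_{\A_j})$, and put $\alpha_j=(\sum_{R\subset\A_j}\nu(R)^p)^{1/p}$. We claim that for every orthogonal projection $\Pi$,
\begin{equation}\label{block}
|J_j\Pi|_{2p}^2\le C\e^{1/p}\alpha_j,\qquad\e=\sup_{z\in\A_j}\|\Pi k_z\|^2.
\end{equation}
For the cells $R\subset\A_j$ with $\nu(R)>0$, let $S_R=\nu(R)^{-1}\Pi\TT_{\mu|_R}\Pi$. Then $\|\sum_RS_R\|\le C$ by Lemma~\ref{local}(i), and $\tr S_R\le\e$ by \eqref{trace}. For a unit vector $x$, H\"older's inequality gives
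$$
\Big\langle\sum_R\nu(R)S_Rx,x\Big\rangle^p\le C^{p-1}\sum_R\nu(R)^p\langle S_Rx,x\rangle .
$$
Summing over an orthonormal basis of eigenvectors of $\sum_R\nu(R)S_R=\Pi J_j^\star J_j\Pi$, as in \cite[Section~4]{EE}, we obtain \eqref{block}.

The operator $JJ^\star$ has the same nonzero eigenvalues as $\TT_\mu$. With respect to $L^2(\mu)=\bigoplus_jL^2(\mu|_{\A_j})$, its matrix is $(J_iJ_j^\star)$. For $i<j$, choose $v$ with $s(v)=(i+j+1)/2$, and let $\Pi$ project onto $\operatorname{span}\{e_n:n\le m(v)\}$. By Lemma~\ref{chernoff},
$$
\sup_{z\in\A_i}\|(I-\Pi)k_z\|^2+\sup_{z\in\A_j}\|\Pi k_z\|^2\lesssim e^{-c(j-i)}.
$$
Write $J_iJ_j^\star=J_i(J_j\Pi)^\star+J_i(I-\Pi)J_j^\star$. H\"older's inequality for Schatten norms and \eqref{block}, applied to $I$, $\Pi$ and $I-\Pi$, yield
$$
|J_iJ_j^\star|_p\lesssim e^{-c|i-j|/p}(\alpha_i\alpha_j)^{1/2}.
$$
The same holds for $i>j$ by taking adjoints, and for $i=j$ by \eqref{block}. The entries on one diagonal of the matrix have mutually orthogonal domains and mutually orthogonal ranges. Consequently,
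$$
|JJ^\star|_p\le\sum_{d\in\mathbb Z}\Big(\sum_{j-i=d}|J_iJ_j^\star|_p^p\Big)^{1/p}
\lesssim\sum_{d\in\mathbb Z}e^{-c|d|/p}\Big(\sum_j\alpha_j^p\Big)^{1/p}\lesssim p\Big(\sum_j\alpha_j^p\Big)^{1/p},
$$
as required.\hfill$\Box$

\medskip
\noindent\emph{Proof of }Theorem~\ref{eigen}.
(i) Let $0<t<a_n$, and choose $n$ cells with $\nu(R)\ge t$. Let $\mu'$ be the sum of the measures $\nu(R)^{-1}\mu|_R$ over these cells, so that $t\TT_{\mu'}\le\TT_\mu$. By \eqref{trace} and Proposition~\ref{upper}, the eigenvalues $x_k$ of $\TT_{\mu'}$ satisfy
$$
\sum_kx_k=n,\qquad\sum_kx_k^{1/2}\le C_0n,\qquad\sum_kx_k^2\le C_0n
$$
with an absolute constant $C_0$. Put $\e=(2C_0)^{-2}$. The eigenvalues less than $\e$ add up to at most $n/2$. If $N$ is the number of the remaining ones, then $n/2\le(NC_0n)^{1/2}$ by the Cauchy--Schwarz inequality. Thus $N\ge n/(4C_0)$ and $\lambda_N(\TT_\mu)\ge\e t$, which proves (i).

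(ii) Assume $\mu\ne0$. Since $a_k\to0$, there are distinct cells $R_k$, together carrying $\mu$, with $\nu(R_k)=a_k$. Put $T_k=\TT_{\mu|_{R_k}}$, and let $\Lambda>0$ be the maximum in the statement. Its definition gives
$$
a_n\le e\Lambda,\qquad\sum_{k\le n}\log^+\frac{a_k}\Lambda\le n .
$$
By Lemma~\ref{local}(ii), $T_k$ is the sum of an operator of rank $\lesssim1+\log^+(a_k/\Lambda)$ and a positive operator of trace $\lesssim\Lambda$. Hence $\sum_{k\le n}T_k$ is the sum of an operator of rank $\lesssim n$ and a positive operator of trace $\lesssim n\Lambda$. Removing the $n$ largest eigenvalues of the latter, we see that $\sum_{k\le n}T_k$ is within $C\Lambda$ in norm of an operator of rank $\lesssim n$.

For the remaining cells, set $b_i=a_{2^in}$ and $S_i=\sum_{k\le2^{i+1}n}T_k/a_k$ for $i\ge0$, omitting the terms with $a_k=0$. Then
\begin{equation}\label{layers}
\sum_{k>n}T_k\le\sum_{i\ge0}(b_i-b_{i+1})S_i .
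\end{equation}
Proposition~\ref{upper} gives $\lambda_k(S_i)\lesssim p\,(2^{i+1}n/k)^{1/p}$ for $p\ge1$. Choose $p=i+1$ and $k=\lfloor2^{-i}n\rfloor+1$. It follows that $S_i$ is within $C(i+1)$ of an operator of rank at most $2^{-i}n$, which is zero for large $i$. Moreover,
$$
\sum_{i\ge0}(i+1)(b_i-b_{i+1})\le\sum_{i\ge0}b_i\le e\Lambda+2\sum_{k>n}\frac{a_k}k .
$$
Hence the right-hand side of \eqref{layers} converges in norm to a compact operator. This operator is within $C(\Lambda+\sum_{k>n}a_k/k)$ of one of rank at most $2n$. Now (ii) follows from the min-max principle.\hfill$\Box$

\medskip
\noindent\emph{Proof of }Theorem~\ref{main}.
Here the constants may depend on $p$ and $r$. Proposition~\ref{upper} and Theorem~\ref{eigen}(i) show that (a) and (b) are equivalent.

By Lemma~\ref{geometry}, $\widehat\mu_r(z)^p\lesssim\sum\nu(R)^p$, where the sum is over the cells meeting $\Delta_\om(z,r)$. A given cell occurs in this sum only for $z$ in a set of measure $\lesssim1$. So (b) implies (c) for every $r$.

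Conversely, each cell $R$ has a subset of diameter less than $r/2$ and $\nu$-measure $\gtrsim\nu(R)$. Choose a point $z_R$ in it. Then $\widehat\mu_r\gtrsim\nu(R)$ on $\Delta_\om(z_R,r/2)$. These balls have bounded overlap and measure $\asymp1$ by Lemma~\ref{geometry}(ii). So (c) for one $r$ implies~(b).

By Lemma~\ref{logconcave}(v), $\widetilde\mu(z)=\int|\langle k_z,k_w\rangle|^2\,d\nu(w)\ge\frac14\widehat\mu_1(z)$, and thus (d) implies (c). Finally, assume (a) with $p>1$, and let $p'$ be the conjugate exponent. For a bounded, compactly supported $g\ge0$, put $d\mu_g=g\,dV_\om/K$. Proposition~\ref{upper} and the bound $V_\om(R)\lesssim1$ give
$$
\int_\Omega\widetilde\mu\,g\,dV_\om=\tr(\TT_\mu\TT_{\mu_g})\lesssim|\TT_\mu|_p\bigg(\sum_R\Big(\int_Rg\,dV_\om\Big)^{p'}\bigg)^{1/p'}\lesssim|\TT_\mu|_p\|g\|_{L^{p'}(V_\om)}.
$$
Condition (d) follows by duality.\hfill$\Box$

\section{Bounded and compact Toeplitz operators}

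The function $\phi(u)=\log\M(u)$ is convex. For $I=[a,b]\subset(-\infty,\log\rho)$, set
$$
\delta(I)=\frac{\phi(a)+\phi(b)}2-\phi\Big(\frac{a+b}2\Big)=\frac12\int_I\dist(t,\partial I)\,d\phi'(t).
$$
This quantity is continuous in $a$ and $b$, and increases with $I$. Call $I$ \emph{flat} if $\delta(I)\le1$. The $\om$-squares are exactly the sets $\{e^{u+i\theta}:u\in I,\ |\theta-\theta_0|\le|I|/2\}$ with $I$ flat.

For fixed $n$, the function $u\mapsto D_u(n)$ is nonnegative and differs from $\phi$ by an affine function. Let $v$ be the midpoint of $I$, and put $n_I=n(v)$. Then $D_a(n_I)+D_b(n_I)=2\delta(I)$, and so, if $I$ is flat,
\begin{equation}\label{flat}
0\le D_u(n_I)\le2,\qquad u\in I.
\end{equation}

We will use Carleson's theorem \cite[Theorem~9.3]{Duren} in the following form. If a positive measure $\tau$ on $\D$ satisfies $\tau(S)\le h$ for all Carleson squares $S$ of side length $h$, then $\int|g|^2\,d\tau\lesssim\|g\|_{H^2}^2$ for all $g\in H^2$.

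\medskip
\noindent\emph{Proof of }Theorem~\ref{bounded}.
The inequality $\sup\widetilde\mu\le\|\TT_\mu\|$ is clear.

\smallskip
\emph{Step 1: $[\mu]_\om\lesssim\sup\widetilde\mu$.}
First, $\nu(\{0\})\le\widetilde\mu(0)$. Let $I$ be flat, with midpoint $v$ and length $h$. The function $t\mapsto D_t(n)-D_t(n_I)$ is affine with slope $2(n_I-n)$, and it is at least $-2$ on $I$ by \eqref{flat}. Hence, for $|t-v|\le h/4$,
$$
D_t(n)\ge\frac h2|n-n_I|-2,\qquad\text{and so}\qquad L(t)\lesssim1+\frac1h .
$$
For these $t$ we also have $L(t)\gtrsim L(v)$. Indeed, if $h\ge1$, then $L(v)\lesssim1$. If $h<1$, then $1/\ell(t)\le1/\ell(v)+Ch\lesssim1/\ell(v)$ by Lemma~\ref{logconcave}(iii).

Let $z=e^{u+i\theta}$ with $u\in I$, let $w=e^{v+i\eta}$, and put $t=(u+v)/2$. Suppose that $|\theta-\eta|\le c\min\{1,h\}$, with $c$ so small that $\sigma(t)|\theta-\eta|\le1$. Since $B^\om_w(z)$ depends only on $z\overline w$, Lemma~\ref{logconcave}(v) gives
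$$
|B^\om_w(z)|=K(t)\,|\langle k_{e^{t+i\eta}},k_{e^{t+i\theta}}\rangle|\ge\tfrac12K(t).
$$
By \eqref{flat}, $\M(t)^2\ge|e_{n_I}(e^u)|^2|e_{n_I}(e^v)|^2\gtrsim\M(u)\M(v)$. Therefore
$$
|k_w(z)|^2\ge\frac{L(t)^2\M(t)^2}{4L(v)\M(v)}\gtrsim L(v)\M(z).
$$
An $\om$-square $Q$ over $I$ is covered by $\lesssim1$ sets of this kind, with different values of $\eta$. Hence $L(v)\int_Q\M\,d\mu\lesssim\sup\widetilde\mu$.

\smallskip
\emph{Step 2: $\|\TT_\mu\|\lesssim[\mu]_\om$.}
Assume $[\mu]_\om\le1$. The mass at the origin contributes an operator of norm $\nu(\{0\})\le1$. By monotone convergence we may therefore suppose that $\mu$ is carried by a compact ring $a\le u\le b$. Choose $a=u_0<u_1<\dots<u_N=b$ so that $I_k=[u_k,u_{k+1}]$ satisfies $\delta(I_k)=1$, except that the last interval need only be flat. The process stops because $\phi$ is Lipschitz on $[a,b]$.

For fixed $n$, the function $u\mapsto D_u(n)$ is monotone on each side of a point where it attains its minimum over $[a,b]$. If it is monotone on $I_k$, its values at the endpoints differ by at least $2\delta(I_k)$. Summing two geometric series, we get
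\begin{equation}\label{lacunary}
\sum_{k=0}^Ne^{-D_{u_k}(n)/2}\lesssim1,\qquad n\ge0.
\end{equation}

By \eqref{tilt}, $D_u(n(v))\le\frac12$ on $\B_v$, so every box $Q$ of $\B_v$ is an $\om$-square. By \eqref{bandL}, $\nu(Q)\lesssim L(v)\int_Q\M\,d\mu\le1$. Lemma~\ref{band} and \eqref{lacunary} now give
\begin{equation}\label{bands}
\sum_{k=0}^N\int_{\B_{u_k}}|f|^2\,d\mu\lesssim\|f\|^2,\qquad f=\sum_nf_ne_n\in A^2_\om .
\end{equation}

It remains to consider the sets $G_k=\{e^{u+i\theta}:u\in I_k\}\setminus(\B_{u_k}\cup\B_{u_{k+1}})$. Let $\tau_k$ be the restriction of $\M\,d\mu$ to $G_k$. We claim that, if $v$ is either endpoint of $I_k$, then for all $\theta_0$ and $h>0$,
\begin{equation}\label{carleson}
\tau_k\left(\{e^{u+i\theta}:|u-v|\le h,\ |\theta-\theta_0|\le h/2\}\right)\lesssim\min\{1,h\}.
\end{equation}
Put $h'=\min\{h,|I_k|\}$. The left-hand side vanishes unless $h'>1/(8L(v))$. In that case, consider the subinterval of $I_k$ with endpoint $v$ and length $h'$. It is flat, and at its midpoint $1/L\lesssim\min\{1,h'\}$ by Lemma~\ref{logconcave}(ii) and (iii). So each $\om$-square over this subinterval has $\tau_k$-measure $\lesssim\min\{1,h'\}$. The part of the set in \eqref{carleson} that lies in $G_k$ is covered by $\lesssim\min\{1,h\}/\min\{1,h'\}$ such squares. This proves the claim.

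By \eqref{carleson}, the images of $\tau_k$ under $z\mapsto e^{-u_{k+1}}z$ and $z\mapsto e^{u_k}/z$ are Carleson measures on $\D$ with absolute constants. Write $f/e_{n_{I_k}}=g_++g_-$, where $g_+$ contains the nonnegative and $g_-$ the negative powers of $z$. Apply Carleson's theorem to $g_+$ in $|z|<e^{u_{k+1}}$ and to $g_-$ in $|z|>e^{u_k}$. Together with Parseval's identity and \eqref{flat}, this gives
$$
\int_{G_k}|f|^2\,d\mu\le\int|g_++g_-|^2\,d\tau_k\lesssim\sum_n|f_n|^2\left(e^{-D_{u_k}(n)}+e^{-D_{u_{k+1}}(n)}\right).
$$
Summing over $k$, and using \eqref{lacunary} and \eqref{bands}, we obtain $\int|f|^2\,d\mu\lesssim\|f\|^2$.

\smallskip
\emph{Step 3: compactness.}
The condition is necessary because $k_z\to0$ weakly. Conversely, assume it, and let $\mu_r$ be the restriction of $\mu$ to $|z|>r$. Since $\TT_\mu$ is bounded, the functions $\widetilde{\mu_r}$ are continuous. They are dominated by $\widetilde\mu$ and decrease pointwise to zero as $r\to\rho$. By Dini's theorem on the one-point compactification of $\Omega$, the convergence is uniform. Hence $\|\TT_{\mu_r}\|\to0$ by Steps 1 and 2. As $\TT_\mu-\TT_{\mu_r}$ has finite trace, $\TT_\mu$ is compact.\hfill$\Box$

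\section{Composition operators and sharpness of the results}\label{s:sharp}

\noindent\emph{Proof of }Corollary~\ref{comp}.
We have $\|C_\vp(f)\|^2=\int|f|^2\,d\mu$, where $\mu(E)=\int_{\vp^{-1}(E)}\om\,dA$. Every radial weight satisfies
$$
\|f\|^2_{A^2_\om}=4\|f'\|^2_{A^2_{\om^\star}}+\om_0|f(0)|^2
$$
by \cite[Theorem~4.2]{PRmem}, and so $\|T_g(f)\|^2=\int|f|^2\,d\mu$ with $d\mu=4|g'|^2\om^\star dA$. In both cases $T^\star T=\TT_\mu$. Apply Theorem~\ref{main} with exponent $p/2$, and Theorem~\ref{bounded}.\hfill$\Box$

\medskip
The restriction $p>1$ in Theorem~\ref{main}(d) is necessary. Take $\om\in\DD$ with $\widehat\om(r)=(\log\frac e{1-r})^{-1}$, and let $\mu$ be the unit mass at the origin. Then $\TT_\mu$ has rank one and $\widetilde\mu=\om_0^{-2}/K$. This function is bounded, and it is not in $L^1(V_\om)$ because $\int_0^1\widehat\om(r)(1-r)^{-1}\,dr=\infty$. So it is in no $L^p(V_\om)$ with $p\le1$.

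Both terms in Theorem~\ref{eigen}(ii) are needed, already for $H^2$, where $\om_n=1$. If $\mu$ is normalized arc length on $|z|=\frac12$, then $\lambda_n(\TT_\mu)=4^{1-n}$, while only finitely many $a_k$ are nonzero. Next, let $\mu$ be the sum of the normalized arc length measures on the circles $|z|^2=1-2^{-j}$, $1\le j\le N$. Then $a_1\lesssim1$, at most $C2^N$ cells have positive mass, and
$$
\lambda_{n+1}(\TT_\mu)=\sum_{j=1}^N(1-2^{-j})^n\ge N-n.
$$
The choice $p=N$ also shows that the growth $Cp$ in Proposition~\ref{upper} is optimal.

Finally, we show that radial symmetry cannot be dropped. The definitions of $K$, $\beta_W$, $V_W$ and $\widehat\mu_r$ make sense for every integrable weight $W\ge1$ on $\D$.

\begin{proposition}
There exist an integrable weight $W\ge1$ on $\D$ and a positive Borel measure $\mu$ such that $\widehat\mu_{1/2}\in L^p(V_W)$ for all $1<p<\infty$, but $\TT_\mu$ is unbounded on $A^2_W$.
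\end{proposition}

\begin{proof}
An \emph{$n$-cluster} for $W$ consists of points $z_1,\dots,z_n$, interior to pairwise disjoint closed discs $U_1,\dots,U_n\subset\D$, such that
\begin{equation}\label{cluster}
V_W(U_i)<1,\qquad\beta_W(z_i,\partial U_i)>\tfrac12,\qquad\left\|\big(\langle k_{z_j},k_{z_i}\rangle\big)_{i,j}\right\|>\tfrac n3 .
\end{equation}
These quantities are M\"obius invariant, and continuous under locally uniform convergence of the kernels. For bounded $W$, the kernels are obtained from those of the unweighted space $A^2$ by applying $T_W^{-1}$, where $T_W\ge I$ is the Toeplitz operator on $A^2$ with symbol~$W$. So strong convergence of the operators $T_W$ implies locally uniform convergence of the kernels.

We first find, for each $n$, a bounded compactly supported $w\ge0$ such that $1+w$ has an $n$-cluster. Take distinct points $\xi_1,\dots,\xi_n\in\D$, put $\Psi(z)=\prod_i(z-\xi_i)$, and let $H(z,\z)$ be the kernel of $A^2_{|\Psi|^2}$. Set
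$$
\Gamma_{ij}=\frac{H(\xi_i,\xi_j)}{\sqrt{H(\xi_i,\xi_i)H(\xi_j,\xi_j)}}.
$$
As all $\xi_i\to0$, the operator $T_{|\Psi|^2}$ tends in norm to the invertible operator $T_{|z|^{2n}}$, and so $\Gamma_{ij}\to1$. Fix the points so that $\operatorname{Re}\Gamma_{ij}>\frac34$ for all $i$ and $j$.

Now renorm $A^2$ by $\|f\|_{A^2}^2+t\sum_i|f(\xi_i)|^2$. The subspace $\Psi A^2$ and its orthogonal complement in $A^2$ remain orthogonal. The complement has a basis $h_1,\dots,h_n$ with $h_i(\xi_j)=\delta_{ij}$, whose new Gram matrix is $tI+O(1)$ as $t\to\infty$. Thus the new kernel is
$$
H_t(z,\z)=\Psi(z)\overline{\Psi(\z)}H(z,\z)+t^{-1}\sum_ih_i(z)\overline{h_i(\z)}+O(t^{-2}),
$$
locally uniformly. Put $\psi_i(x)=\xi_i+x/\big(\Psi'(\xi_i)\sqrt{tH(\xi_i,\xi_i)}\big)$. Then
$$
tH_t(\psi_i(x),\psi_j(y))\to\delta_{ij}+\Gamma_{ij}x\overline y,\qquad t\to\infty,
$$
locally uniformly in $\C^2$. In each coordinate $x$, the Bergman metric therefore tends to $|dx|/(1+|x|^2)$. Take $z_i=\psi_i(1)$ and $U_i=\psi_i(\{|x|\le4\})$. The three quantities in \eqref{cluster} tend to
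$$
\tfrac{16}{17},\qquad\arctan4-\tfrac\pi4>\tfrac12,\qquad\tfrac12\|I+\Gamma\|>\tfrac{3n}8 .
$$
Fix a large $t$, and spread each point mass uniformly over a small disc around $\xi_i$. This changes the Toeplitz operator arbitrarily little in norm, and gives the required $w$.

Next, choose such functions $w_k$ for $n=2^k$, and write $\vp_b(z)=(b-z)/(1-\overline bz)$. Define $W_0=1$ and $W_k=W_{k-1}+w_k\circ\vp_{b_k}$, with $b_k$ chosen inductively as follows. As $b_k\to1$, we have $W_k\to W_{k-1}$ and $W_k\circ\vp_{b_k}\to1+w_k$ pointwise and boundedly, so the Toeplitz operators converge strongly. We can therefore choose $b_k$ such that $\int_\D w_k\circ\vp_{b_k}\,dA<2^{-k}$, all earlier clusters remain clusters for $W_k$, and $W_k$ has a new $2^k$-cluster. We may also require the new discs to be disjoint from the earlier ones and to lie in $|z|>1-1/k$.

The weight $W=\lim_kW_k$ is integrable, and the kernels of $W_k$ converge locally uniformly to that of $W$. Indeed, they form a normal family, and any limit point $f$ of $\{B^{W_k}_z\}_k$ satisfies $\|f\|_{A^2_W}^2\le f(z)$ and $f(z)\ge B^W_z(z)$. These inequalities force $\|f-B^W_z\|_{A^2_W}=0$. Hence all the clusters satisfy \eqref{cluster} for $W$, with non-strict inequalities.

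Let $\nu$ give mass $k2^{-k}$ to each point $z_i$ of the $k$-th cluster, and put $d\mu=d\nu/K$. The last inequality in \eqref{cluster} gives $\|\TT_\mu\|\ge k/3$ for every $k$. The first two give
$$
\int_\D(\widehat\mu_{1/2})^p\,dV_W\le\sum_k2^k(k2^{-k})^p<\infty,\qquad p>1.\qedhere
$$
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} E. Abakumov and E. Doubtsov, Moduli of holomorphic functions and logarithmically convex radial weights, Bull. Lond. Math. Soc. 47 (2015), 519--532.

\bibitem{APP} H. Arroussi, I. Park and J. Pau, Schatten class Toeplitz operators acting on large weighted Bergman spaces, Studia Math. 229 (2015), 203--221.

\bibitem{BE} S. Bubeck and R. Eldan, The entropic barrier: exponential families, log-concave geometry, and self-concordance, Math. Oper. Res. 44 (2019), 264--276.

\bibitem{COT} W. Chen, H. Ouyang and X. Tang, Trace estimates and eigenvalue decay of positive Toeplitz operators on domains with bounded intrinsic geometry, arXiv:2612.34806.

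\bibitem{Duren} P. Duren, Theory of $H^p$ Spaces, Academic Press, New York, 1970.

\bibitem{EE} O. El-Fallah and M. El Ibbaoui, Trace estimates of Toeplitz operators on Bergman spaces and applications to composition operators, Rev. Mat. Iberoam. 38 (2022); arXiv:2101.12268.

\bibitem{EK} P. Erd\H{o}s and T. K\H{o}v\'ari, On the maximum modulus of entire functions, Acta Math. Acad. Sci. Hungar. 7 (1956), 305--317.

\bibitem{LR} P. Lin and R. Rochberg, Trace ideal criteria for Toeplitz and Hankel operators on the weighted Bergman spaces with exponential type weights, Pacific J. Math. 173 (1996), 127--146.

\bibitem{Lu} D. H. Luecking, Trace ideal criteria for Toeplitz operators, J. Funct. Anal. 73 (1987), 345--368.

\bibitem{Lusky} W. Lusky, On the isomorphism classes of weighted spaces of harmonic and holomorphic functions, Studia Math. 175 (2006), 19--45.

\bibitem{Mc} C. A. McCarthy, $c_p$, Israel J. Math. 5 (1967), 249--271.

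\bibitem{PRmem} J. A. Pel\'aez and J. R\"atty\"a, Weighted Bergman spaces induced by rapidly increasing weights, Mem. Amer. Math. Soc. 227 (2014), no. 1066.

\bibitem{PRann} J. A. Pel\'aez and J. R\"atty\"a, Embedding theorems for Bergman spaces via harmonic analysis, Math. Ann. 362 (2015), 205--239.

\bibitem{PR} J. A. Pel\'aez and J. R\"atty\"a, Trace class criteria for Toeplitz and composition operators on small Bergman spaces, Adv. Math. 293 (2016), 606--643; arXiv:1501.00131.

\bibitem{PRS} J. A. Pel\'aez, J. R\"atty\"a and K. Sierra, Berezin transform and Toeplitz operators on Bergman spaces induced by regular weights, J. Geom. Anal. 28 (2018), 656--687.

\bibitem{PRWW} A. Pennanen, J. R\"atty\"a, S. Wang and F. Wu, Optimal off-diagonal upper estimates for Bergman reproducing kernels, arXiv:2607.19959.

\bibitem{Ro} P. C. Rosenbloom, Probability and entire functions, in: Studies in Mathematical Analysis and Related Topics, Stanford Univ. Press, 1962, 325--332.

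\bibitem{SY} K. Seip and E. H. Youssfi, Hankel operators on Fock spaces and related Bergman kernel estimates, J. Geom. Anal. 23 (2013), 170--201.

\end{thebibliography}

\end{document}
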